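\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\usepackage{braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\tz}{\tilde\zeta}

\begin{document}
\title{Tracking Time-Dependent Systems in Near-Linear Time\\ using Dynamic Quantum Bayesian Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Monitoring a dynamic system requires inferring its hidden state from a growing record of sensor data. Existing quantum methods for dynamic Bayesian networks speed up a single update. Over $T$ steps they must store the belief classically, approximate it, or pay a cost exponential in $T$. We give a quantum filter that avoids all three. Suppose that each observation has predictive probability at least $p$, and that later data change the posterior of any earlier state by a bounded $\chi^2$-divergence. The filter then tracks posterior means to error $\eps$ at all $T$ steps with $\tO(T/(\sqrt p\,\eps^2))$ calls to the circuit of one time slice. It estimates one posterior mean, or the likelihood of the data, with $\tO(T/(\sqrt p\,\eps))$ calls. The number of hidden states is arbitrary, and the system need not forget its past. We prove that the second bound is optimal up to logarithms, that the first is too when $T\ge\eps^{-2}$, and that any classical sampling algorithm needs $\Omega(T^2/(p\eps^2))$ calls for either task. The method joins an electric-network quantum walk to a particle filter whose resampling depth is logarithmic in $T$.
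\end{abstract}

\begin{IEEEkeywords}
Dynamic, Bayesian, Quantum, Filtering, Quantum walk, Query complexity.
\end{IEEEkeywords}

\section{Introduction}

The condition of a bridge, an aircraft or a patient changes over time and is seen only through noisy measurements. A dynamic Bayesian network (DBN) models such a system, and filtering computes the posterior of its current state. The number of joint states is exponential in the number of state variables, so large DBNs are usually filtered by sampling. Sampling is expensive when observations are improbable. It is also expensive when the system has a long memory, as with a fixed but unknown material property, because errors made at different steps accumulate.

Low, Yoder and Chuang \cite{low} used amplitude amplification to reduce the cost of conditioning on evidence of probability $Z$ from $1/Z$ to $1/\sqrt Z$. On a DBN unrolled over $T$ steps this is $\prod_t p_t^{-1/2}$, where $p_t$ is the predictive probability of the $t$-th observation. Borujeni and Nannapaneni \cite{dqbn} avoided the product with the dynamic quantum Bayesian network (DQBN). It amplifies one step, measures the marginals of the state variables, and reloads them for the next step. This discards correlations between variables, and no error bound over time is given. Later work applied amplified belief updates to planning \cite{cunha} and ran them for up to 32 steps on hardware \cite{qantis}. These methods load an explicit belief at each update. Wiebe and Granade \cite{wiebe} instead keep an approximate classical summary of the posterior.

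Classical particle filters need no explicit belief \cite{delmoral}. Without a forgetting assumption, however, their guarantees require a number of particles that grows with $T$, and hence at least quadratic total work. Recent bounds in terms of $\chi^2$-divergences appear in \cite{smc}. A near-quadratic lower bound for a related sampling problem, with a different oracle, is proved in \cite{ttt}.

In this paper, we replace the product $\prod_t p_t^{-1/2}$ by the sum $\sum_t p_t^{-1/2}$, with an error guarantee for the true joint posterior at every step. We also prove quantum and classical lower bounds. To our knowledge, this is the first quantum filter with a proved speedup in the horizon $T$ over all classical sampling algorithms.

Several ingredients come from earlier work. Sampling by a walk on the tree of partial trajectories is due to Sinclair and Jerrum \cite{sj}; see also \cite{vgb}. Our quantum walk is an electric-network walk \cite{belovs,montanaro}. We use it as a transducer in the sense of Belovs, Jeffery and Yolcu \cite{bjy}, as Apers, Roland and Zhang \cite{arz} did to estimate effective resistances. Quantum annealing methods \cite{harrow,cag} also pass through a sequence of distributions, but they need a rapidly mixing Markov chain for each one, which we do not have.

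The main obstacle is that the walk is efficient only if its weights encode the unknown likelihood of \emph{every} prefix of the data. Learning these one after another costs order $T^2$, which cancels the speedup in $T$. Our main contribution is a way to learn them online at near-linear total cost. We store small clouds of classical particles in the dyadic pattern used for prefix sums \cite{fenwick,continual}, and the walk jumps between clouds. Each cloud is then only $O(\log T)$ resampling steps away from the prior.

\textbf{Paper Organization:} Section \ref{sec:bg} defines the model and recalls transducers. Section \ref{sec:method} presents the filter and proves its guarantees. Section \ref{sec:case} studies a degrading structure, derives the lower bounds from it, and discusses the assumptions. Section \ref{sec:end} concludes.

\section{Background}\label{sec:bg}

\subsection{Dynamic Bayesian Network (DBN)}

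Let $X_t$ collect all state variables at time $t$, and let $Y_t$ be the observation. Both take finitely many values. The state $X_0$ is fixed, so the prior is part of the first slice. Given data $y_1,\dots,y_T$ of positive probability, put
\[
Q_t(x,x')=P(X_t=x',\,Y_t=y_t\mid X_{t-1}=x),\qquad Q_{s,t}=Q_{s+1}\cdots Q_t,\qquad h_{s,t}=Q_{s,t}1 .
\]
Thus $h_{s,t}(x)$ is the probability of $y_{s+1},\dots,y_t$ given $X_s=x$, and $h_{t,t}=1$. We write $\mu(\varphi)=\sum_x\mu(x)\varphi(x)$.

Let $Z_t=P(y_1,\dots,y_t)$, with $Z_0=1$, and let $\eta_t$ be the law of $X_t$ given $y_1,\dots,y_t$. Then
\begin{equation}\label{eq:flow}
Z_s\,\eta_sQ_{s,t}=Z_t\,\eta_t .
\end{equation}
Our costs depend on two kinds of quantity. The first measures how improbable the observations are:
\[
p_t=Z_t/Z_{t-1},\qquad S_{s,t}=\sum_{u=s+1}^t p_u^{-1/2},\qquad S=S_{0,T}.
\]
The second measures how much later data revise an earlier belief:
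\begin{equation}\label{eq:rho}
\rho_{s,t}=\frac{\eta_s(h_{s,t}^2)}{\eta_s(h_{s,t})^2}=\frac{Z_s^2}{Z_t^2}\,\eta_s(h_{s,t}^2)
=1+\chi^2\big(P(X_s\mid y_1,\dots,y_t)\,\big\|\,\eta_s\big).
\end{equation}
The algorithm is given a number $\rho$ with $\rho_{s,t}\le\rho$ for all $s\le t\le T$. It is not given the $p_t$.

\subsection{Quantum Bayesian Network (QBN)}

Register $t$ holds $X_t$, $Y_t$ and any workspace. The circuit $A_t$ of slice $t$ acts on register $t$ and is controlled on $X_{t-1}$. When $X_{t-1}=x$, it maps $\ket0$ to
\[
\sum_{x',y}\sqrt{P(x',y\mid x)}\;\ket{x',y}\ket{\mathrm{work}_{x,x',y}} .
\]
Such circuits can be built from conditional probability tables by controlled rotations \cite{low,cqbn}. A \emph{quantum query} is one controlled use of $\sum_t\ket t\!\bra t\otimes A_t$ or its inverse. In a time-invariant DBN, all slices after the first share one circuit. A \emph{classical query} chooses $t$ and $x$ and receives one sample of $(X_t,Y_t)$ given $X_{t-1}=x$. We count queries throughout.

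\subsection{Transducers}

The following is a special case of the composition and implementation theorems of \cite{bjy}. We include the proof for completeness.

\begin{lemma}\label{lem:trans}
Let $V$ be a unitary on $\mathcal P\oplus\mathcal L$. Suppose there are a subspace $\mathcal V\subseteq\mathcal P$, a unitary $O$ on $\mathcal V$, and a linear map $\Gamma:\mathcal V\to\mathcal L$ such that
\[
V(\xi+\Gamma\xi)=O\xi+\Gamma\xi\quad(\xi\in\mathcal V),\qquad \|\Gamma\|^2\le W,\qquad W\ge1 .
\]
Consider a circuit made of known gates and $M$ controlled calls to $O$, each on a register supported on $\mathcal V$. Its output state can be prepared to within $\beta$ in norm with $\lceil 8MW/\beta^2\rceil$ controlled calls to $V$, without knowledge of $\mathcal V$, $O$ or $\Gamma$.
\end{lemma}

\begin{proof}
After inserting swaps, the circuit passes through states $\xi_j=B_jO'\xi_{j-1}$ for $j=1,\dots,M$. Here the $B_j$ are known, and $O'$ applies $O$ to the first register under the control of one qubit. Let $V'$ be the controlled $V$, and let $\Gamma'=\Gamma\otimes\ket1\!\bra1$.

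Add a counter modulo $M$. Let $\bar V$ apply $V'$ and then, if the first register lies in $\mathcal P$, map $\ket j\xi$ to $\ket{j+1}B_{j+1}\xi$. The vector
\[
v=\sum_{j=1}^{M-1}\ket j\xi_j+\sum_{j=0}^{M-1}\ket j\Gamma'\xi_j
\]
satisfies $\bar V(\ket0\xi_0+v)=\ket0\xi_M+v$ and $\|v\|^2\le2MW$. It is orthogonal to the subspace $\bar{\mathcal P}$ in which the counter is $0$ and the first register lies in $\mathcal P$.

Take the direct sum of $K$ copies of $\bar{\mathcal P}$ and one copy of its complement. Start with $\ket0\xi_0/\sqrt K$ in each copy. For $k=1,\dots,K$, apply $\bar V$ to the $k$-th copy together with the complement. Had the complement initially held $v/\sqrt K$, each copy would end with $\ket0\xi_M/\sqrt K$ and the complement with $v/\sqrt K$. Omitting this vector at both ends causes an error of at most $2\|v\|/\sqrt K$, which is at most $\beta$ for the stated $K$.
\end{proof}

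\section{Dynamic Quantum Bayesian Network (DQBN) Filter}\label{sec:method}

Let $f,f_1,\dots,f_T$ be known functions of the state with values in $[0,1]$, such as indicators of damage. The notation $\tO$ hides factors polynomial in $\log(TS\rho/(\eps\delta))$.

\begin{theorem}\label{thm:upper}
Let $\eps,\delta\in(0,1/2)$. There are quantum algorithms that read the data one step at a time and, with probability at least $1-\delta$, meet the following guarantees.
\begin{enumerate}
\item[(a)] \emph{Tracking.} At every time $t\le T$, the algorithm outputs $\eta_t(f_t)$ to within $\eps$ and $Z_t$ to within a factor of $2$. The total number of queries is $\tO(\rho^{3/2}S/\eps^2)$.
\item[(b)] \emph{One estimate.} The algorithm outputs $\eta_T(f)$ to within $\eps$ and $Z_T$ to relative error $\eps$, using
\[
\tO\Big(\sqrt\rho\,S\,\big(\eps^{-1}+\min\{\rho,T\}\big)\Big)
\]
queries. The same bound holds for the posterior mean of a $[0,1]$-valued function of the whole trajectory.
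\item[(c)] \emph{Tracking with forgetting.} Suppose that, for a known lag $L\ge1$,
\[
\big|Q_{t-L,t}f_t(x)/h_{t-L,t}(x)-\eta_t(f_t)\big|\le\eps/2
\]
whenever $t>L$ and $h_{t-L,t}(x)>0$. Then the outputs in (a) need only $\tO(\sqrt\rho\,S\,(\rho+L/\eps))$ queries.
\end{enumerate}
\end{theorem}

We first describe the analysis steps in an ideal classical form. We then build the circuit that carries them out, and finally give the quantum steps.

\subsection{Ideal Analysis Steps}

Put $d=\lfloor\log_2T\rfloor+2$. The \emph{parent} $a(t)$ of a time $t\ge1$ is obtained by clearing the lowest nonzero binary digit of $t$. Following parents gives a \emph{chain} from $0$ to $t$ with at most $d-1$ links; for example, $0,8,12,13$. Each time lies in at most one interval $(a(t),t]$ of each length $2^j$, so
\begin{equation}\label{eq:dyadic}
\sum_{t\le T}S_{a(t),t}\le dS .
\end{equation}

We maintain a distribution $\mu_t$, called a \emph{cloud}, and a number $\zeta_t$. Initially $\mu_0=\eta_0$ and $\zeta_0=1$. For a link from $s$ to $t$, write $z_u=\mu_s(h_{s,u})$.

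\textbf{Step 1:} Set $\zeta_t=\zeta_sz_t$.

\textbf{Step 2:} Draw $N$ independent states from $\mu_sQ_{s,t}/z_t$, and let $\mu_t$ be their empirical distribution. If $z_t=0$, use any fixed states.

Along a chain, this is a fully adapted particle filter \cite{pitt} whose steps are whole blocks of slices. Call the link $(s,t)$ \emph{regular} if
\begin{gather}
|\zeta_t/Z_t-1|\le0.1,\qquad \zeta_sz_{t-1}/Z_{t-1}\le1000d,\label{eq:reg1}\\
\sum_{u=s+1}^{t-1}\frac1{\sqrt{p_u}}\left[\frac{\zeta_sz_{u-1}}{Z_{u-1}}+\frac{Z_u\,\zeta_s\,\mu_sQ_{s,u}(h_{u,t}^2)}{\rho Z_t^2}\right]\le1000d\,S_{s,t-1}.\label{eq:reg2}
\end{gather}
Regularity does not depend on the cloud drawn at $t$. By (\ref{eq:flow}) and (\ref{eq:rho}), every link $(0,t)$ is regular.

\begin{lemma}\label{lem:cloud}
Run Steps 1 and 2 along any fixed times $0=t_0<\dots<t_r\le T$ with $r\le d$. Let $0<\eps_0\le1$ and $N\ge10^5d^2\rho/\eps_0^2$. With probability at least $0.99$, all links are regular and $|\mu_{t_r}(f)-\eta_{t_r}(f)|\le\eps_0$.
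\end{lemma}

\begin{proof}
We use the standard martingale decomposition \cite{delmoral}. Let $\mathcal F_j$ be generated by the clouds up to time $t_j$, and let $\gamma_j=\zeta_{t_j}\mu_{t_j}$. The number $\zeta_{t_j}$ is $\mathcal F_{j-1}$-measurable, and $\E[\gamma_j\mid\mathcal F_{j-1}]=\gamma_{j-1}Q_{t_{j-1},t_j}$. Hence $\E\gamma_j=Z_{t_j}\eta_{t_j}$.

It follows that $\zeta_sz_{t-1}/Z_{t-1}$ has mean $1$. By (\ref{eq:rho}), each bracket in (\ref{eq:reg2}) has mean at most $2$. By Markov's inequality and a union bound over links, these two conditions hold everywhere except with probability $0.003$.

Fix $l\le r$ and a function $\varphi$ with $|\varphi|\le1$. Put $\varphi_j=Q_{t_j,t_l}\varphi$, so that $|\varphi_j|\le h_{t_j,t_l}$. Then
\[
\gamma_l(\varphi)-Z_{t_l}\eta_{t_l}(\varphi)=\sum_{j=1}^lD_j,\qquad D_j=\gamma_j(\varphi_j)-\gamma_{j-1}(\varphi_{j-1}).
\]
The $D_j$ are martingale differences. Since the $N$ states are conditionally independent,
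\[
\E[D_j^2\mid\mathcal F_{j-1}]\le\zeta_{t_j}\,\gamma_{j-1}Q_{t_{j-1},t_j}(\varphi_j^2)/N .
\]
Let $I_j$ indicate the $\mathcal F_{j-1}$-measurable event $\zeta_{t_j}\le2Z_{t_j}$, and let $M_l(\varphi)=\sum_{j\le l}I_jD_j$. By (\ref{eq:rho}),
\[
\E M_l(\varphi)^2\le\frac2N\sum_{j\le l}Z_{t_j}^2\,\eta_{t_j}(h_{t_j,t_l}^2)\le\frac{2d\rho Z_{t_l}^2}N .
\]
By Chebyshev's inequality, $|M_l(1)|\le0.1Z_{t_l}$ for all $l$, except with probability $200d^2\rho/N\le0.002$. For $\varphi=1$ the last difference $D_l$ vanishes. So if $I_j=1$ for all $j<l$, then $\zeta_{t_l}-Z_{t_l}=M_l(1)$, and hence $I_l=1$. Induction on $l$ gives the first condition in (\ref{eq:reg1}).

Finally, take $\varphi=f-\eta_{t_r}(f)$. Except with probability less than $0.001$, we have $|M_r(\varphi)|\le0.9\eps_0Z_{t_r}$. When all $I_j=1$, the error $\mu_{t_r}(f)-\eta_{t_r}(f)$ equals $M_r(\varphi)/\zeta_{t_r}$, which is then at most $\eps_0$ in absolute value.
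\end{proof}

Thus a number of particles polylogarithmic in $T$ suffices. The difficulty has moved into the steps themselves, because a link may span $T/2$ or more slices and $z_t$ may be exponentially small.

\subsection{Circuit Representation of a Block}

Fix $s<t$ and a known distribution $\mu$ of $X_s$. Write $z_u=\mu(h_{s,u})$, and assume $z_t>0$. Choose positive weights $c_{s+1},\dots,c_t$ and $c$, and put $\tau=cz_t$.

The circuit acts on registers $s,\dots,t$ and a clock with levels $s,\dots,k$. We choose $k\in\{t+1,t+2\}$ so that $k-s$ is odd. Set $c_s=1$. For $u>t$, set $c_u=c$ and read $A_u$ as the identity. Let $\ket\mu=\sum_x\sqrt{\mu(x)}\ket x$, and define projectors as follows:
\begin{itemize}
\item $\Pi_s$ requires register $s$ to be $\ket\mu$ and register $s+1$ to be zero;
\item for $s<u<t$, $\Pi_u$ requires $Y_u=y_u$ and register $u+1$ to be zero;
\item $\Pi_t$ requires $Y_t=y_t$, and $\Pi_{t+1}=I$.
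\end{itemize}
For $s\le u<k$, define the subspace
\[
\mathcal S_u=\big\{\sqrt{c_u}\ket u\phi+\sqrt{c_{u+1}}\ket{u+1}A_{u+1}\phi:\ \phi\in\operatorname{ran}\Pi_u\big\}\ \oplus\ \big\{\ket u\phi:\ \phi\in\ker\Pi_u\big\}.
\]
Let $\mathcal P$ consist of clock levels $s$ and $k$, and let $\mathcal L$ consist of the other levels.

Let $F_0$ be the reflection about the sum of the $\mathcal S_u$ with $u-s$ even. Let $F_1$ be the identity on $\mathcal P$, and on $\mathcal L$ the reflection about the sum of the $\mathcal S_u$ with $u-s$ odd. Subspaces of the same parity occupy disjoint pairs of levels. Applying $A_{u+1}^\dagger$ on level $u+1$ turns $\mathcal S_u$ into a known subspace. So each reflection costs two queries, and the walk $V=F_1F_0$ costs four.

\begin{lemma}\label{lem:walk}
Let $\xi_{\rm in}=\ket s\ket\mu\ket{0\cdots0}$, and define $\theta\in(0,\pi/2)$ by $\tan^2\theta=\tau$. There is a unit vector $\psi$ on level $k$, in which $X_t$ has law $\mu Q_{s,t}/z_t$, with the following property. The walk $V$ satisfies the hypothesis of Lemma \ref{lem:trans}, where $\mathcal V=\operatorname{span}\{\xi_{\rm in},\psi\}$, $O$ is the reflection about $\cos\theta\,\xi_{\rm in}+\sin\theta\,\psi$, and
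\begin{equation}\label{eq:W}
W=1+\sum_{u=s+1}^t\left[c_uz_{u-1}+\min\{1,\tau\}\,\frac{\mu Q_{s,u}(h_{u,t}^2)}{c_uz_t^2}\right].
\end{equation}
\end{lemma}

\begin{proof}
Define forward and backward vectors by
\[
w_s=\ket\mu\ket{0\cdots0},\quad w_{u+1}=A_{u+1}\Pi_uw_u;\qquad b_k=w_k/z_t,\quad b_u=\Pi_uA_{u+1}^\dagger b_{u+1}.
\]
Then $\|w_u\|^2=z_{u-1}$ for $s<u\le t+1$, and $w_k=\Pi_tw_t$. The vector $\psi=\ket kw_k/\sqrt{z_t}$ has the stated law.

We claim that
\begin{equation}\label{eq:back}
b_u=z_t^{-1}\,h_{u,t}(X_u)\,\Pi_uw_u\qquad(s<u\le t),
\end{equation}
where $h_{u,t}(X_u)$ is a diagonal operator. The case $u=t$ is immediate. For the step from $u+1$ to $u$, note that register $u+2$, if present, is zero in $w_{u+1}$. Hence $\Pi_{u+1}$ acts on $w_{u+1}$ as the test $[Y_{u+1}=y_{u+1}]$. Since $A_{u+1}$ is controlled on $X_u$,
\[
\bra0A_{u+1}^\dagger\,h_{u+1,t}(X_{u+1})\,[Y_{u+1}=y_{u+1}]\,A_{u+1}\ket0=(Q_{u+1}h_{u+1,t})(X_u)=h_{u,t}(X_u),
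\]
with $\ket0$ in register $u+1$. This proves (\ref{eq:back}), and therefore $\|b_u\|^2=\mu Q_{s,u}(h_{u,t}^2)/z_t^2$. At $u=s$ the same computation is followed by projection onto $\ket\mu$, which gives $b_s=z_t^{-1}\mu(h_{s,t})w_s=w_s$.

Now put
\[
w=\sum_{u=s}^k\sqrt{c_u}\ket uw_u,\qquad b=\sum_{u=s}^k\frac{(-1)^{u-s}}{\sqrt{c_u}}\ket ub_u .
\]
The part of $w$ on levels $u,u+1$ lies in $\mathcal S_u$, as one sees by splitting $w_u$ along $\Pi_u$. Thus $Vw=w$.

The part of $b$ on levels $u,u+1$ is orthogonal to $\mathcal S_u$. Indeed, $b_u\in\operatorname{ran}\Pi_u$, and $\langle\phi,b_u\rangle=\langle A_{u+1}\phi,b_{u+1}\rangle$ for all $\phi\in\operatorname{ran}\Pi_u$. Thus $F_0b=-b$ and $Vb=-b_{\mathcal P}+b_{\mathcal L}$, where subscripts denote components.

Since $k-s$ is odd, $w_{\mathcal P}=\xi_{\rm in}+\tan\theta\,\psi$ and $b_{\mathcal P}=\xi_{\rm in}-\cot\theta\,\psi$. So $\cos\theta\,w_{\mathcal P}$ and $\sin\theta\,b_{\mathcal P}$ are orthonormal eigenvectors of $O$, with eigenvalues $1$ and $-1$. Let $\Gamma$ map them to $\cos\theta\,w_{\mathcal L}$ and $\sin\theta\,b_{\mathcal L}$. Then $V(\xi+\Gamma\xi)=O\xi+\Gamma\xi$ on $\mathcal V$, and
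\[
\|\Gamma\|^2\le\cos^2\theta\,\|w_{\mathcal L}\|^2+\sin^2\theta\,\|b_{\mathcal L}\|^2 .
\]
Because $\sin^2\theta\le\min\{1,\tau\}$, levels $s+1,\dots,t$ contribute at most the sum in (\ref{eq:W}). If $k=t+2$, level $t+1$ contributes $\tau\cos^2\theta+\tau^{-1}\sin^2\theta=1$.
\end{proof}

\subsection{Bayesian Inference within a Block}

\begin{lemma}\label{lem:block}
Suppose that $\tau\le2$ and that a bound $W^*\ge W$ is known. Let $\alpha,\beta,\eps,\delta'\in(0,1/2)$.
\begin{enumerate}
\item[(a)] With $O(W^*\alpha^{-1}\log(1/\delta'))$ queries, one obtains $\hat\tau\in[\alpha,2]$ such that $|\hat\tau-\tau|\le\alpha$, except with probability $\delta'$.
\item[(b)] If $\tau\ge1/8$, then $O(NW^*/\beta^2)$ queries give $N$ states whose joint law is within $\beta+e^{-N/4}$, in total variation, of $N$ independent draws from $\mu Q_{s,t}/z_t$.
\item[(c)] If $\tau\ge1/8$, then $O(W^*\eps^{-1}\log(1/\delta'))$ queries give $\mu Q_{s,t}(f)/z_t$ to within $\eps$, except with probability $\delta'$.
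\end{enumerate}
\end{lemma}

\begin{proof}
(a) A sign flip on level $k$, followed by $O$, rotates $\mathcal V$ by $2\theta$. Phase estimation on $\xi_{\rm in}$ with $O(1/\alpha)$ calls finds $\theta$ to within any fixed multiple of $\alpha$, with probability $0.9$ \cite{bhmt}. The function $\tan^2$ is Lipschitz on $[0,\arctan\sqrt2]$, so this gives $\tau$ to within $\alpha$. Apply Lemma \ref{lem:trans} with error $0.1$, take the median of $O(\log(1/\delta'))$ runs, and clip it to $[\alpha,2]$.

(b) We have $O\xi_{\rm in}=\cos2\theta\,\xi_{\rm in}+\sin2\theta\,\psi$, and $\sin^22\theta=4\tau/(1+\tau)^2\ge1/3$. Apply $O$ to $6N$ copies of $\xi_{\rm in}$, measure, and keep $X_t$ from the first $N$ copies found on level $k$. By a Chernoff bound, there are fewer than $N$ such copies with probability at most $e^{-N/4}$. Apply Lemma \ref{lem:trans} once, to this whole circuit.

(c) Append a known slice whose observation matches with probability $(1+f(X_t))/2$. Give it weight $c$, and keep $c$ as the final weight. The new value $\tau'$ lies in $[\tau/2,\tau]$, and the desired mean is $2\tau'/\tau-1$. The functions $h$ do not increase and $z_t$ is at most halved, so each old term of (\ref{eq:W}) grows by at most a factor of $4$. The new term is at most $3$. Apply (a) to both blocks with $\alpha=\eps/40$. The error in the mean is at most $4\alpha/(1/8-\alpha)\le\eps$.
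\end{proof}

If the hypotheses of Lemma \ref{lem:block} fail, each routine still stops after its prescribed number of queries and returns an output of the stated form.

It remains to choose the weights. Suppose we hold an estimate $\tz_s$ of $\zeta_s$, estimates $\hat Z_u$ of $Z_u$ for $u<t$, and a guess $g$ for $Z_t$. Write $G_u=\hat Z_u$ for $u<t$, and $G_t=g$. For a sufficiently large absolute constant $C$, set
\begin{equation}\label{eq:weights}
c_u=\frac{\sqrt\rho\;\tz_s}{\sqrt{G_{u-1}G_u}},\qquad c=\frac{\tz_s}g,\qquad W^*=Cd\sqrt\rho\sum_{u=s+1}^t\sqrt{\frac{G_{u-1}}{G_u}} .
\end{equation}

\begin{lemma}\label{lem:weights}
Suppose that $(s,t)$ is regular, $\tz_s/\zeta_s\in[0.9,1.1]$, $\hat Z_u/Z_u\in[1/2,2]$ for $s\le u<t$, and $Z_t\le g\le4Z_{t-1}$. Then, for the block with $\mu=\mu_s$,
\[
g\tau=\tz_sz_t\in[0.8Z_t,\,1.25Z_t],\qquad W\le W^*=O(d\sqrt\rho\,S_{s,t}).
\]
\end{lemma}

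\begin{proof}
The first claim follows from $\tz_sz_t=(\tz_s/\zeta_s)\zeta_t$ and (\ref{eq:reg1}).

For $u<t$, we have $c_u=\Theta(\sqrt\rho\,\zeta_s/\sqrt{Z_{u-1}Z_u})$. Also $z_t=\Theta(Z_t/\zeta_s)$. So the $u$-th term of (\ref{eq:W}) is at most a constant times $\sqrt\rho$ times the $u$-th term of (\ref{eq:reg2}). These terms sum to $O(d\sqrt\rho\,S_{s,t-1})$.

For $u=t$, put $q=\sqrt{\hat Z_{t-1}/g}$. Then $c_tz_{t-1}=\sqrt\rho\,q\,\tz_sz_{t-1}/\hat Z_{t-1}$, which is $O(d\sqrt\rho\,q)$ by (\ref{eq:reg1}). The other summand is at most $\tau/(c_tz_t)=q/\sqrt\rho$.

Finally, $\sqrt{G_{u-1}/G_u}=\Theta(p_u^{-1/2})$ for $u<t$, and $8^{-1/2}\le q\le\sqrt{2/p_t}$. Both bounds on $W^*$ follow.
\end{proof}

\subsection{Quantum Analysis Steps}

We run $R=\Theta(\log(T/\delta))$ \emph{replicas}, with $R$ odd. Each replica has its own clouds $\mu_t$ and numbers $\tz_t$. All replicas share the estimates $\hat Z_t$. Initially $\mu_0=\eta_0$ and $\tz_0=\hat Z_0=1$. Set $N=\lceil10^5d^2\rho/\eps_0^2\rceil$ and $\alpha=\beta=1/(200d)$, where $\eps_0$ is chosen below. When $y_t$ arrives, put $s=a(t)$ and proceed as follows.

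\textbf{QStep 1:} Try the guesses $g=2\hat Z_{t-1},\,\hat Z_{t-1},\,\hat Z_{t-1}/2,\dots$ in turn. For each guess, every replica applies Lemma \ref{lem:block}(a) to its cloud $\mu_s$ with the weights (\ref{eq:weights}), and sets $\tz_t=g\hat\tau$. Stop as soon as the median of the $R$ values $\tz_t$ is at least $g/4$, and call that median $\hat Z_t$. For the $j$-th guess, use $\delta'=\delta/(10RTj^2)$.

\textbf{QStep 2:} With the weights of the last guess, every replica draws its cloud $\mu_t$ by Lemma \ref{lem:block}(b). Output $\hat Z_t$ and the median of the $R$ values $\mu_t(f_t)$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The replicas are dependent, because they share the $\hat Z_t$. We therefore compare them with independent ideal replicas that follow Steps 1 and 2. Below, $\zeta_t$ and regularity refer to the ideal replicas.

\emph{Coupling.} Consider the calls in QStep 2 in the order in which they are made. Call one \emph{eligible} if the real and ideal parent clouds agree and the hypotheses of Lemma \ref{lem:block}(b) hold. Eligibility is determined by the past. In an eligible call, couple the new real and ideal clouds so that they differ with conditional probability at most $\beta+e^{-N/4}\le1/(100d)$. Call such a difference a \emph{slip}. In any other call, draw the ideal cloud independently.

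In both cases, the ideal cloud has the law in Step 2 given the whole past. So the ideal replicas are independent, and Lemma \ref{lem:cloud} applies to each of them.

Fix $t$. The number of replicas that violate the conclusion of Lemma \ref{lem:cloud} on the chain of $t$, with $f=f_t$, is stochastically dominated by $\mathrm{Bin}(R,0.01)$. The total number of slips on that chain is dominated by $\mathrm{Bin}(Rd,1/(100d))$. Each count reaches $R/5$ with probability at most $2^{-R/5}$. A union bound shows that, with probability at least $1-\delta/2$:
\begin{itemize}
\item both counts are below $R/5$ for every $t$; and
\item no call in QStep 1 whose hypotheses hold returns a wrong estimate.
\end{itemize}
We assume this event from now on.

Call a replica \emph{sound at $t$} if its links on the chain of $t$ are regular and have no slips. More than $3R/5$ replicas are sound at $t$, and a replica that is sound at $t$ is sound at $a(t)$.

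\emph{Induction.} We show that $\hat Z_t/Z_t\in[1/2,2]$, and that each replica sound at $t$ holds its ideal cloud and satisfies
\begin{equation}\label{eq:ind}
\Big(1-\frac1{20d}\Big)^j\le\frac{\tz_t}{\zeta_t}\le\Big(1+\frac1{20d}\Big)^j,
\end{equation}
where $j\le d$ is the number of links in the chain of $t$. This range lies in $[0.9,1.1]$. The claim is trivial at $t=0$. Assume it before time $t$.

The first guess lies in $[Z_t,4Z_{t-1}]$. As long as $g\ge Z_t$, Lemma \ref{lem:weights} applies to every sound replica and gives $\tau\le1.25$. Such a replica therefore obtains
\[
|\tz_t-\tz_sz_t|\le\alpha g,\qquad\text{and so}\qquad 0.8Z_t-\alpha g\le\tz_t\le1.25Z_t+\alpha g .
\]
The median lies in the same interval. If $g\le2Z_t$, the median exceeds $g/4$ and the search stops. Hence every guess tried satisfies $g\ge Z_t$, and there are at most $3+\log_2(1/p_t)$ guesses.

At the last guess, $g/4\le1.25Z_t+\alpha g$, so $g\le6Z_t$. This has three consequences. First, $\hat Z_t/Z_t\in[1/2,2]$. Second, in a sound replica, $\tz_t$ approximates $\tz_sz_t$ with relative error at most $6\alpha/0.8\le1/(20d)$. Since $\zeta_t=\zeta_sz_t$, this gives (\ref{eq:ind}). Third, $\tau\ge0.8/6>1/8$, so the replica's call in QStep 2 is eligible. It has no slip, so it returns the ideal cloud. This completes the induction.

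\emph{Part (a).} Take $\eps_0=\eps$. At each $t$, more than half of the replicas hold an ideal cloud with $|\mu_t(f_t)-\eta_t(f_t)|\le\eps$, so the median is accurate. The bound $W^*$ is common to all replicas, and $\log(1/p_t)\le2\log S$. Time $t$ therefore costs $\tO(N\sqrt\rho\,S_{a(t),t})$ queries. Summing with (\ref{eq:dyadic}) gives $\tO(\rho^{3/2}S/\eps^2)$.

\emph{Part (b).} If $\rho\le T$, run the filter with $\eps_0=1$, at cost $\tO(\rho^{3/2}S)$. Otherwise, run only QStep 1, with $a(t)=0$ for all $t$. Every link $(0,t)$ is regular and no clouds are needed, so the same induction applies, at cost $\tO(T\sqrt\rho\,S)$. In either case we obtain every $Z_t$ to within a factor of $2$.

Now apply Lemma \ref{lem:weights} to the link $(0,T)$ with $g=2\hat Z_T$. Here $\tau=Z_T/g\in[1/4,1]$. Lemma \ref{lem:block}(a) with $\alpha=\eps/4$ gives $Z_T$, and Lemma \ref{lem:block}(c) gives $\eta_T(f)$. With $\delta'=\delta/4$, both cost $\tO(\sqrt\rho\,S/\eps)$. For a function of the trajectory, regard $(X_1,\dots,X_t)$ as the state at time $t$. This changes neither $p_t$, nor $\rho_{s,t}$, nor the cost of a query.

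\emph{Part (c).} Run the filter with $\eps_0=1$. At time $t$, let $s=\max\{0,t-L\}$. The chain of $s$ followed by $t$ has at most $d$ links. Apply Lemma \ref{lem:cloud} and the binomial bounds to these chains as well. Except with additional probability $\delta/4$, for every $t$ more than $3R/5$ replicas are sound at $s$ and regular on $(s,t)$.

With $g=2\hat Z_t$, Lemma \ref{lem:weights} gives $\tau\in[0.2,1.25]$ in those replicas. Each replica estimates $\mu_sQ_{s,t}(f_t)/z_t$ to within $\eps/2$ by Lemma \ref{lem:block}(c), with $\delta'=\delta/(4RT)$. We output the median. For $s=0$, the quantity estimated is exactly $\eta_t(f_t)$. For $s>0$, it is a convex combination of the ratios $Q_{s,t}f_t(x)/h_{s,t}(x)$, and so lies within $\eps/2$ of $\eta_t(f_t)$. The extra cost is $\tO(\sqrt\rho\,LS/\eps)$, because $\sum_tS_{\max\{0,t-L\},t}\le LS$.
\end{proof}

\section{Case Study, Results, and Discussion}\label{sec:case}

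We now consider a structure made of an unknown material, with a part that is replaced at regular intervals. The material has a small effect on the lifetime of the part. We use this model to determine how far Theorem \ref{thm:upper} can be improved. The analysis is entirely mathematical.

\begin{theorem}\label{thm:lower}
Let $0<p\le1/2$, $\rho\ge2$, $0<\eps\le1/100$, $\ell=\lfloor\log_2\rho\rfloor$ and $T\ge4\ell$. Consider algorithms that succeed with probability $2/3$ on all DBNs and data with $p_t\ge p$ and $\rho_{s,t}\le\rho$.
\begin{enumerate}
\item[(a)] Estimating $\eta_T(f)$ to within $\eps$, or $Z_T$ to relative error $\eps$, requires
\[
\Omega\Big(\frac{T}{\ell\eps}\sqrt{\frac\rho p}\Big)\ \text{quantum queries},\qquad\text{or}\qquad\Omega\Big(\frac{T^2}{\ell^2\eps^2}\cdot\frac\rho p\Big)\ \text{classical queries}.
\]
\item[(b)] If $T\ge\eps^{-2}$, estimating all the $\eta_t(f_t)$ to within $\eps$ requires $\Omega\big(T\sqrt{\rho/p}/(\ell\eps^2)\big)$ quantum queries.
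\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Modeling the DBN:} Let $n$ be a power of two with $n+1\le T/2$. Put $m=\lfloor T/(2\ell)\rfloor$ and $\lambda=p2^{1-\ell}<4p/\rho$, and let $0<\kappa\le1/(2m)$. The unknown input is a string $b\in\{0,1\}^n$.

The first slice draws a uniform material label $(i,\sigma)\in\{0,\dots,n-1\}\times\{0,1\}$, which never changes. Then come $m$ periods of $\ell$ slices each. The first slice of a period draws a lifetime $J\in\{0,\dots,\ell\}$. The $r$-th observation of the period is $1$ exactly when $J\ge r$.

If $b_i\sigma=0$, the lifetime has $P(J\ge r)=p2^{1-r}$ for $1\le r\le\ell$. If $b_i\sigma=1$, a mass $\kappa\lambda$ is moved from $J=\ell-1$ to $J=\ell$. Both values originally have mass at least $\lambda$. So the $\chi^2$-divergence of the second law from the first is at most $2\kappa^2\lambda$.

At least $n$ slices remain after the last period, and they keep the label. Outside the periods the observation is always $1$. The data consist entirely of ones.

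The first observation of a period has predictive probability at least $p$, and every other observation at least $1/2$. Next, on the support of $\eta_s$, the function $h_{s,t}$ is a product of two factors. The first indicates that the current part, if there is one, survives until time $t$ or the end of its period. This event has $\eta_s$-probability at least $2^{1-\ell}$. The second factor depends only on the label, and varies by a ratio of at most $(1+\kappa)^m<2$. Hence
\[
\rho_{s,t}\le\max h_{s,t}/\eta_s(h_{s,t})\le2^\ell\le\rho,
\]
where the maximum is over that support. So every instance satisfies the promise.

Put $\omega=(1+\kappa)^m-1\ge\kappa m$, and let $|b|$ be the number of ones in $b$. After the last period, the posterior of the label is
\begin{equation}\label{eq:label}
\pi(i,\sigma)=\frac{1+\omega b_i\sigma}{2n+\omega|b|}.
\end{equation}

\textbf{Quantum cost of learning $b$:} We use the adversary argument of \cite{ambainis}. The amplitude vectors of the two lifetime laws are at distance at most $\Delta=\kappa\sqrt{2\lambda}$, because squared distance is bounded by the $\chi^2$-divergence. Choose preparation unitaries that differ by the plane rotation between these vectors. They then differ by at most $\Delta$ in norm.

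Let $P_i$ project onto queries whose control label has first entry $i$. Let $b^i$ be $b$ with bit $i$ flipped. The oracles for $b$ and $b^i$ commute with $P_i$, agree outside its range, and differ by at most $\Delta$.

Let $\Psi_b$ be the purified state of an algorithm, and put $\Phi=\E_{b,i}\operatorname{Re}\langle\Psi_b,\Psi_{b^i}\rangle$ for uniform $b$ and $i$. Initially $\Phi=1$. One query changes $\Phi$ by at most
\[
\Delta\,\E_{b,i}\|P_i\Psi_b\|\,\|P_i\Psi_{b^i}\|\le\Delta\,\E_{b,i}\|P_i\Psi_b\|^2\le\Delta/n .
\]
Suppose the algorithm outputs a string whose $i$-th bit equals $b_i$ with average probability at least $0.6$. The optimal success probability for distinguishing two pure states gives $\E\sqrt{1-|\langle\Psi_b,\Psi_{b^i}\rangle|^2}\ge0.2$. By Jensen's inequality, $\E|\langle\Psi_b,\Psi_{b^i}\rangle|^2\le0.96$, and so $\Phi\le0.98$. The number of queries is therefore at least
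\begin{equation}\label{eq:adv}
\frac n{50\Delta}=\Omega\Big(\frac n\kappa\sqrt{\frac\rho p}\Big).
\end{equation}

\textbf{One estimate:} Take $n=1$, $\kappa=12\eps/m$ and $f=\sigma$. By (\ref{eq:label}), switching the single bit from $0$ to $1$ raises $\eta_T(f)$ by $\omega/(4+2\omega)>2\eps$. It also multiplies $Z_T$ by $1+\omega/2\ge1+6\eps$. So either estimate reveals the bit, and (\ref{eq:adv}) gives the quantum bound.

Each classical query adds at most $2\kappa^2\lambda$ to the relative entropy between the two transcripts. By Pinsker's inequality, $\Omega(1/(\kappa^2\lambda))$ queries are needed. This proves (a).

\textbf{Tracking:} Take $\kappa=1/(2m)$, and let $n$ be the largest power of two not exceeding $1/(5760\eps^2)$. Then $n=\Theta(\eps^{-2})$. Let $E_i=\pi(i,1)-\pi(i,0)$. By (\ref{eq:label}), $E_i=0$ if $b_i=0$, and $E_i\ge1/(6n)$ if $b_i=1$.

We recover $b$ by Hadamard decoding, as in \cite{dy}. Number $n$ of the remaining slices by $j=0,\dots,n-1$. In slice $j$, monitor the bit $\sigma\oplus(i\cdot j)$, where $i\cdot j$ is the inner product of binary expansions modulo $2$. Its posterior mean is
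\[
\tfrac12+\tfrac12\sum_i(-1)^{i\cdot j}E_i .
\]
If all these means are known to within $\eps$, Parseval's identity gives estimates $\hat E_i$ with $\sum_i(\hat E_i-E_i)^2\le4\eps^2$. Thresholding at $1/(12n)$ then gets at most $576\eps^2n^2\le n/10$ bits wrong. The average success probability per bit is at least $\frac23\cdot\frac9{10}=0.6$, so (\ref{eq:adv}) proves (b).
\end{proof}

In these instances $Y_t$ is a known function of $X_t$. The classical bound therefore also covers algorithms that can evaluate observation likelihoods, as particle filters do.

\textbf{Results:} Table \ref{tab:cost} collects the bounds for constant $\rho$, using $S\le T/\sqrt p$. For one estimate, the speedup is quadratic in $T$, $1/p$ and $1/\eps$ together. For tracking, the average cost per observation is polylogarithmic in $T$, whereas classically it must grow linearly in $T$.

\begin{table}[h]
\centering
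\caption{Total queries when $p_t\ge p$ and $\rho\ge2$ is constant}\label{tab:cost}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & One estimate & Tracking all $T$ steps\\
\hline
Amplifying the unrolled network \cite{low} & exponential in $T$ & exponential in $T$\\
\hline
Classical lower bound & $\Omega(T^2/(p\eps^2))$ & $\Omega(T^2/(p\eps^2))$\\
\hline
Theorem \ref{thm:upper} & $\tO(T/(\sqrt p\,\eps))$ & $\tO(T/(\sqrt p\,\eps^2))$\\
\hline
Quantum lower bound & $\Omega(T/(\sqrt p\,\eps))$ & $\Omega(T/(\sqrt p\,\eps^2))$ if $T\ge\eps^{-2}$\\
\hline
\end{tabular}
\end{table}

The update of \cite{dqbn} is absent from the table because it need not approximate the posterior when there are several state variables. For example, let $U_1,U_2$ be uniform hidden bits that never change. At each step, observe a fresh uniform bit $H$ together with $U_1\oplus HU_2$. The observation $(1,0)$ leaves both marginals uniform. A second observation $(0,0)$ then implies $U_2=0$, but a filter that kept only the marginals reports probability $1/2$. Here $\rho=2$, and Theorem \ref{thm:upper} applies.

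\textbf{Discussion:} The parameters $S$ and $\rho$ depend on the data. If the data come from the model and $Y_t$ takes values in $\mathcal Y$, then
\[
\E[p_t^{-1/2}\mid y_1,\dots,y_{t-1}]=\sum_y\sqrt{P(y\mid y_1,\dots,y_{t-1})}\le\sqrt{|\mathcal Y|},
\]
so $\E S\le T\sqrt{|\mathcal Y|}$. The next statement shows that $\rho$ can be independent of $T$ in systems that never forget.

\begin{proposition}
Let $X_t=(\Theta,V_t)$, where $\Theta$ is drawn in the first slice, takes $K$ values, and never changes. Suppose that, for $t\ge2$, changing $V_{t-1}$ with $\Theta$ fixed changes each transition probability $P(x',y\mid x)$ by a factor of at most $B$. If the data come from the model, then with probability at least $1-\delta$ we have $\rho_{s,t}\le5BK^2/\delta$ for all $s\le t$.
\end{proposition}

\begin{proof}
The cases $s=0$ and $s=t$ are trivial. Let $\pi_t$ be the posterior of $\Theta$. Let $\bar h(\vartheta)$ be the mean of $h_{s,t}$ under $\eta_s$, given $\Theta=\vartheta$. Then $h_{s,t}(\vartheta,v)\le B\bar h(\vartheta)$ and $\pi_t(\vartheta)=\pi_s(\vartheta)\bar h(\vartheta)/\eta_s(h_{s,t})$. Hence
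\[
\rho_{s,t}\le B\sum_{\vartheta:\,\pi_s(\vartheta)>0}\pi_t(\vartheta)^2/\pi_s(\vartheta).
\]
Fix $\vartheta$. The sequence $\pi_t(\vartheta)$ is a martingale in $[0,1]$. Suppose $\pi_t(\vartheta)^2/\pi_s(\vartheta)>\Lambda$ for some $s\le t$. Then, for some $j\ge0$, we have $\pi_s(\vartheta)\in(2^{-j-1}/\Lambda,\,2^{-j}/\Lambda]$ and $\pi_t(\vartheta)>2^{-(j+1)/2}$.

Apply the maximal inequality from the first time the martingale is at most $2^{-j}/\Lambda$. It bounds the probability of this event by $2^{(1-j)/2}/\Lambda$. The sum over $j$ is less than $5/\Lambda$. Take $\Lambda=5K/\delta$ and a union bound over $\vartheta$.
\end{proof}

Three limitations remain. First, the dependence on $\rho$ is not fully determined. Theorem \ref{thm:upper}(b) is optimal in the worst case, up to logarithms, in all four parameters when $\eps\le1/\min\{\rho,T\}$. Outside that range the cost of learning the weights may dominate. For tracking, the upper and lower bounds differ by a factor of $\rho$. In general, $\rho$ can be exponential in the number of state variables.

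Second, the lower bounds treat the slices as black boxes. A small DBN with explicit tables is better handled by the exact forward recursion.

Third, we count calls to the slice circuit and claim no bound on other gates. The walk keeps one register per slice of a block, QStep 2 keeps $6N$ such blocks, and these registers are addressed in superposition. An efficient gate-level implementation would call for quantum random access and fault tolerance.

\section{Conclusion}\label{sec:end}

This paper gave a quantum filter for dynamic Bayesian networks whose cost adds over time steps and whose accuracy holds over the whole horizon. A quantum walk conditions on a block of observations, and particle clouds at dyadic times supply the weights that the walk needs. When the $\chi^2$ parameter is bounded, the query cost is near-linear in the horizon and matches the quantum lower bounds in Table \ref{tab:cost} up to logarithms. Classical sampling has quadratic cost on the same class of models.

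Future work includes closing the gap in $\rho$, adapting to an unknown $\rho$, and reducing the quantum memory that the walk requires.

\end{document}
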